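\documentclass[a4paper]{article}

\usepackage{amsfonts,latexsym,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\sgn{\mathrm{sgn}}
\def\eps{\varepsilon}
\def\qed{\rule{0.2cm}{0.2cm}}
\def\1{\mathbf{1}}

\begin{document}

\title{A BGK approximation to Hughes' model: existence, uniqueness and non-uniqueness in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hughes' model for the evacuation of a corridor is a scalar conservation law whose flux jumps along a free boundary. By means of a BGK approximation, we construct global entropy solutions for general costs and large data. For affine costs, we prove that they are unique and depend continuously on the data. For Hughes' original cost, we prove that the problem is ill-posed: a smooth datum can have a continuum of entropy solutions, and no selection of solutions is continuous.
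\end{abstract}
\medskip

\noindent{\it Keywords}: Hughes' model -- discontinuous flux -- BGK model -- non-uniqueness
\medskip

\noindent{\bf Mathematics Subject Classification}: 35L65 -- 35R35 -- 35A02

\section{Introduction}

The object of this paper is the conservation law
\begin{equation}\label{scl}
\partial_t u+\partial_x(k(t,x)A(u))=0,\quad k(t,x)=\sgn(x-\gamma(t)),\quad t>0,\ x\in\R,
\end{equation}
where $u(0)=u_0$ and the {\it turning point} $\gamma(t)\in\,]-1,1[$ is determined by
\begin{equation}\label{bal}
\int_{-1}^{\gamma(t)}c(u(t,x))dx=\int_{\gamma(t)}^1c(u(t,x))dx.
\end{equation}
Throughout, the flux $A$ and the cost $c$ satisfy
\begin{equation*}
A\in C^2([0,1]),\ A''<0,\ A(0)=A(1)=0,\qquad c\in C^2([0,1[),\ c(0)=1,\ c'\geq0.
\end{equation*}
A {\it datum} is a measurable function $u_0$, vanishing outside $[-1,1]$, such that $0\leq u_0\leq\bar u$ for a constant $\bar u<1$. If $c\in C^2([0,1])$, we also allow $\bar u=1$.
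\bigskip

System \eqref{scl}-\eqref{bal} is the one-dimensional form of the model of Hughes \cite{Hughes}. A crowd of density $u$ leaves the corridor $]-1,1[$ at speed $v(u)=A(u)/u$, and at each instant every pedestrian heads for the cheaper exit. Hughes' cost is the travel time, $c=1/v$, the standard example being $A(u)=u(1-u)$, $c(u)=1/(1-u)$. As in \cite{AG,ARS}, free outflow at the exits is expressed by posing \eqref{scl} on the whole line.

The survey \cite{Survey} gives an account of the theory and of its open questions. A regularized model is well-posed \cite{DMPW}. For \eqref{scl}-\eqref{bal} itself, entropy solutions and Riemann problems were studied in \cite{AD,EGR}. Existence was first proved for data such that nobody crosses the turning curve \cite{AGR,DFRR}. For affine costs $c(u)=1+\alpha u$, this restriction was removed in \cite{ARS,AG}. Weak solutions with rough data were obtained in \cite{Storbugt} by a particle method and compensated compactness. Uniqueness is known for affine costs among solutions without crossing \cite{AFRS}. To our knowledge, uniqueness in the presence of crossings was open for all non-constant costs, and so was the existence of entropy solutions for nonlinear costs and general data.
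\medskip

We answer these questions as follows. Entropy solutions always exist, and their turning curve is continuous with locally bounded variation (Theorem~\ref{th:cv}). For affine costs they are unique and obey a comparison principle (Theorem~\ref{th:affine}). For every unbounded cost, in particular for $c=1/v$ with any speed law, uniqueness fails for some smooth datum. If the cost is also convex, no further admissibility criterion can make the problem well-posed (Theorem~\ref{th:ill}). The BGK model is introduced in Section~\ref{sec:bgk}. Section~\ref{sec:limit} deals with uniqueness for the limit problem, and Section~\ref{sec:cv} with convergence and existence.
\medskip

We start from the approach of Berthelin and Vovelle \cite{BV} to fluxes $k(x)A(u)$ with a fixed jump, which builds on \cite{PT,LPT,BaV}. They write a BGK model as $\partial_tf+\partial_x(kA'(\xi)f)=\partial_\xi m$ with $m\geq0$ bounded, take a weak limit, and show afterwards that this limit is an equilibrium. No $BV$ estimate on $u$ is needed. What makes the approach effective here is that the bound on $m$ does not depend on the motion of the interface, while $m$ in turn controls this motion (Proposition~\ref{prop:coupled}). The measure acts on $\gamma$ with the weight $c''$, so it has no effect when $c$ is affine. Otherwise it creates a loop: the turning point emits waves, a shock absorbs them, and the dissipation in the shock moves the turning point. When the gain of the loop exceeds $1$, solutions branch. Deriving non-uniqueness from an unstable self-similar solution is an idea known from fluid mechanics \cite{JS,Vishik}.
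\bigskip

Two comments are in order.
\begin{itemize}
\item Solutions of \eqref{scl}-\eqref{bal} are plane solutions of the two-dimensional model in a rectangle with exits on two opposite sides. Uniqueness therefore fails there too.
\item We do not determine which bounded, non-affine costs give uniqueness. Not all do, since the cost in Theorem~\ref{th:ill} can be modified above the maximum of the datum.
\end{itemize}

{\bf Notation} We set $a=A'$, $\Lambda=\max_{[0,1]}|a|$, $q(u)=\int_0^uc'a\,d\xi$ and $\chi_u(\xi)=\1_{]0,u[}(\xi)$. If $m$ is a measure in the variables $(t,x,\xi)$ and $J$ is a set of times, $m(J)$ stands for $m(J\times\R^2)$.

\section{The BGK equation}\label{sec:bgk}

\subsection{Prescribed turning curve}

Fix a smooth non-decreasing function $K$ with $K(x)=\sgn(x)$ for $|x|\geq1$. Given $\eps>0$ and $\gamma^\eps\in C([0,T])$, let $k^\eps(t,x)=K((x-\gamma^\eps(t))/\eps)$ and consider
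\begin{equation}\label{bgk}
\partial_tf^\eps+\partial_x(k^\eps a(\xi)f^\eps)-\partial_\xi(\partial_xk^\eps A(\xi)f^\eps)=\frac{\chi_{u^\eps}-f^\eps}{\eps},\quad u^\eps=\int f^\eps d\xi,
\end{equation}
with $f^\eps(0)=\chi_{u_0}$. The force term is that of the kinetic formulation of heterogeneous laws \cite{Dalibard}. It is absent from \cite{BV}; here it serves to preserve the bound $f^\eps\leq1$.

The field $(k^\eps a,-\partial_xk^\eps A)$ is Lipschitz continuous in $(x,\xi)$, divergence free, and tangent to the lines $\xi=0$ and $\xi=1$. Transport by its flow from time $t'$ to time $t$ is thus an order-preserving isometry $\mathcal T(t,t')$ of $L^1(\R\times[0,1])$. Functions are extended by $0$ for $\xi\notin[0,1]$. We understand \eqref{bgk} in the integral sense
\begin{equation}\label{mild}
f^\eps(t)=e^{-t/\eps}\mathcal T(t,0)\chi_{u_0}+\frac1\eps\int_0^te^{-(t-t')/\eps}\mathcal T(t,t')\chi_{u^\eps(t')}dt'.
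\end{equation}

\begin{proposition}\label{prop:bgk}
Eq.~\eqref{mild} has a unique solution $f^\eps\in C([0,T];L^1(\R^2))$ such that
\begin{equation}\label{box}
0\leq f^\eps(t,x,\xi)\leq\1_{\{|x|\leq1+\Lambda t\}}\chi_{\bar u}(\xi).
\end{equation}
It satisfies
\begin{equation}\label{kineps}
\partial_tf^\eps+\partial_x(k^\eps af^\eps)=\partial_\xi m^\eps,
\end{equation}
where $m^\eps\geq0$ is supported in $\{|x|\leq1+\Lambda t,\ 0\leq\xi\leq\bar u\}$ and $m^\eps([0,T])\leq1$.
\end{proposition}

{\bf Proof:} Along the flow, $|\dot x|\leq\Lambda$ and $\dot\xi\leq0$. The right-hand side of \eqref{mild} is a convex combination, so it preserves \eqref{box}. As $\int|\chi_u-\chi_w|d\xi=|u-w|$, it is a contraction of ratio $1-e^{-T/\eps}$. This gives $f^\eps$, and \eqref{kineps} holds with
\begin{equation}\label{meps}
m^\eps=\partial_xk^\eps Af^\eps+\frac1\eps\int_0^\xi(\chi_{u^\eps}-f^\eps)d\zeta.
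\end{equation}
Both terms are non-negative, the second because $\int_0^\xi f^\eps d\zeta\leq\min(\xi,u^\eps)$ for $\xi\geq0$. Testing \eqref{kineps} against $\xi$ gives $m^\eps([0,T])\leq\frac12\int u_0^2dx\leq1$. \qed

\subsection{The coupled equation}

For $0\leq f(x,\xi)\leq\chi_{\bar u}(\xi)$ and $y\in[-1,1]$, set
\begin{equation*}
B[f](y)=\int_{-1}^1\sgn(y-x)\Big(1+\int c'(\xi)f(x,\xi)d\xi\Big)dx.
\end{equation*}
This function of $y$ has slope at least $2$ and a unique zero $\Gamma[f]\in\,]-1,1[$, which is a continuous function of $f\in L^1$. Condition \eqref{bal} reads $\gamma(t)=\Gamma[\chi_{u(t)}]$. We couple \eqref{bgk} with the delayed condition
\begin{equation}\label{delay}
\gamma^\eps(t)=\Gamma[f^\eps((t-\eps)^+)].
\end{equation}

\begin{proposition}[Motion of the turning point]\label{prop:coupled}
Problem \eqref{bgk}, \eqref{delay} has a global solution. For $0\leq t'\leq t$,
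\begin{equation}\label{key}
|\gamma^\eps(t+\eps)-\gamma^\eps(t'+\eps)|\leq2\Lambda c(\bar u)(t-t')+\tfrac12\max_{[0,\bar u]}|c''|\;m^\eps([t',t]).
\end{equation}
\end{proposition}

{\bf Proof:} If $f^\eps$ is known on $[0,n\eps]$, then \eqref{delay} defines $\gamma^\eps$ on $[0,(n+1)\eps]$, and Proposition~\ref{prop:bgk} extends $f^\eps$ to this interval.

The function $x\mapsto\sgn(y-x)\1_{\{|x|<1\}}$ is bounded by $1$ and has total variation at most $4$. Test \eqref{kineps} against a regularization of it, multiplied by $c'(\xi)$. This gives, for every $y$,
\begin{equation*}
|B[f^\eps(t)](y)-B[f^\eps(t')](y)|\leq4\Lambda c(\bar u)(t-t')+\max_{[0,\bar u]}|c''|\;m^\eps([t',t]).
\end{equation*}
The distance between the two zeros is at most half of the right-hand side. \qed

\section{The limit problem}\label{sec:limit}

\begin{definition}[Solution]\label{def:sol}
A solution with datum $u_0$ is a pair $(u,\gamma)$ such that $u\in C([0,+\infty[;L^1(\R))$, $0\leq u\leq\bar u$, $u(0)=u_0$, and
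\begin{itemize}
\item \eqref{bal} holds for all $t\geq0$,
\item for some non-negative measure $m$ supported in $\{0\leq\xi\leq\bar u\}$,
\begin{equation}\label{kin}
\partial_t\chi_u+\partial_x(ka\chi_u)=\partial_\xi m\quad\mbox{in }\mathcal D'(]0,+\infty[\times\R^2).
\end{equation}
\end{itemize}
\end{definition}

By integration over $\xi>\kappa$, \eqref{kin} amounts to \eqref{scl} together with
\begin{equation}\label{ent}
\partial_t(u-\kappa)^++\partial_x\big(k\1_{\{u>\kappa\}}(A(u)-A(\kappa))\big)\leq0,\quad\kappa\in[0,1].
\end{equation}
Since $|u-\kappa|=2(u-\kappa)^+-(u-\kappa)$, it is also equivalent to
\begin{equation*}
\partial_t|u-\kappa|+\partial_x\big(k\,\sgn(u-\kappa)(A(u)-A(\kappa))\big)\leq2A(\kappa)\delta_{x=\gamma(t)},\quad\kappa\in[0,1].
\end{equation*}
This is Towers' entropy condition \cite{Towers}, the one used for Hughes' model in \cite{EGR}. The bound $u\leq\bar u$ is no restriction, as it follows from \eqref{ent}.

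The curve $\gamma$ of a solution is continuous. Since $0\leq A(u)\leq\Lambda u$, the function $u(t)$ vanishes for $|x|>1+\Lambda t$, and its mass is constant. The potential
\begin{equation*}
U(t,x)=\int_{-\infty}^xu(t,y)dy\in[0,2]
\end{equation*}
is Lipschitz continuous, and $\partial_tU+kA(\partial_xU)=0$ a.e.

\begin{theorem}[Affine costs]\label{th:affine}
For $i=1,2$, let $(u_i,\gamma_i)$ be a solution for the cost $c_i(u)=1+\alpha_iu$, $\alpha_i\geq0$. Then, for all $t\geq0$,
\begin{align}
\sup_x(U_1-U_2)(t,x)&\leq\sup_x(U_1-U_2)(0,x)+2|\alpha_1-\alpha_2|,\label{contr}\\
|\gamma_1(t)-\gamma_2(t)|&\leq2\alpha_1\|(U_1-U_2)(t)\|_\infty+2|\alpha_1-\alpha_2|.\label{contrg}
\end{align}
In particular, there is at most one solution. It depends continuously on $(u_0,\alpha)\in L^1\times\R_+$ in the norm of $L^1(]0,T[\times\R)\times C([0,T])$, for every $T$.
\end{theorem}

\begin{theorem}[Ill-posedness]\label{th:ill}
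Assume that $c(u)\to+\infty$ as $u\to1$.
\begin{enumerate}
\item There are a datum $u_0\in C_c^\infty(]-1,1[)$, a time $T>0$ and solutions $(u^\delta,\gamma^\delta)$, $0\leq\delta\leq\delta_0$, with datum $u_0$, which are pairwise distinct on $[0,T]$. On this interval, the $\gamma^\delta$ are Lipschitz continuous and the total variation of $u^\delta(t)$ is bounded.
\item Suppose also that $c$ is convex. Then one cannot assign to each datum $w$ a solution $t\mapsto S_tw$ so that every $S_t$ is continuous from $L^1$ to $\mathcal D'$. This is already impossible on a set of data that is bounded in $BV$ and bounded above by a constant $\bar u<1$.
\end{enumerate}
\end{theorem}

On each side of $\gamma$, a solution is an entropy solution of $\partial_tu\pm\partial_xA(u)=0$. We shall use three classical facts about such solutions with values in $[0,1]$.
\begin{itemize}
\item[(F1)] The Cauchy problem has a unique solution, which is continuous in time with values in $L^1_{\rm loc}$. In a backward cone of slope $\Lambda$, a solution is determined by its values on the base. For $BV$ data, the variation does not increase and $\|u(t)-u(t')\|_{L^1}\leq\Lambda\,{\rm TV}(u_0)|t-t'|$. See \cite{Kruzhkov,Dafermos}.
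\item[(F2)] The solutions on a given open set form a relatively compact subset of $L^1_{\rm loc}$ \cite{Tartar}.
\item[(F3)] The potential of a solution is a viscosity solution of $\partial_tU\pm A(\partial_xU)=0$ \cite{KR}. By (F1), this holds locally. Here $A$ is extended to $\R$ as a $\Lambda$-Lipschitz function.
\end{itemize}

\subsection{Proof of Theorem~\ref{th:affine}}

The following comparison result holds for arbitrary costs.

\begin{proposition}[Comparison]\label{prop:comp}
Let $(u_1,\gamma_1)$, $(u_2,\gamma_2)$ be solutions, let $h>0$ and
\begin{equation*}
N(t)=\max_x\big(U_1(t,x+h)-U_2(t,x)\big).
\end{equation*}
Suppose that, for $0<t<T$, every maximum point $x$ satisfies $x+h>\gamma_1(t)$ or $x<\gamma_2(t)$. Then, for $0\leq t\leq T$,
\begin{equation*}
\sup_x(U_1-U_2)(t,x)\leq N(t)\leq N(0)\leq\sup_x(U_1-U_2)(0,x)+h.
\end{equation*}
\end{proposition}

{\bf Proof:} The maximum exists because the $U_i(t)$ are constant near $\pm\infty$. The outer inequalities follow from $0\leq\partial_xU_1\leq1$. If the middle one fails, then for some $\theta>0$
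\begin{equation*}
W(t,x)=U_1(t,x+h)-U_2(t,x)-\frac{\theta}{T-t}
\end{equation*}
attains its maximum over $[0,T[\times\R$ at a point $(\bar t,\bar x)$ with $\bar t>0$. We subtract $|t-\bar t|^2+|x-\bar x|^2$ from $W$ to make the maximum strict. Let $U_i^\nu$ be a mollification of $U_i$ in $(t,x)$. We have $|\partial_tU_i|=A(\partial_xU_i)$ a.e. and $A$ is concave, so Jensen's inequality gives
\begin{equation}\label{jensen}
|\partial_tU_i^\nu|\leq A(\partial_xU_i^\nu).
\end{equation}

Suppose $\bar x+h>\gamma_1(\bar t)$. When $U_2$ is replaced by $U_2^\nu$, there are local maxima which tend to $(\bar t,\bar x)$ as $\nu\to0$. At these points, (F3) applied to $U_1$ gives
\begin{equation*}
\partial_tU_2^\nu+A(\partial_xU_2^\nu)\leq-\theta T^{-2}+o(1),
\end{equation*}
which contradicts \eqref{jensen}. If $\bar x<\gamma_2(\bar t)$, we replace $U_1$ by $U_1^\nu$ instead. Then (F3) applied to $U_2$ gives $\partial_tU_1^\nu-A(\partial_xU_1^\nu)\geq\theta T^{-2}+o(1)$, again a contradiction. \qed
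\medskip

For the cost $1+\alpha_iu$, the point $\gamma_i(t)$ is the zero of
\begin{equation*}
G_i(t,x)=x+\alpha_i\Big(U_i(t,x)-\frac{U_i(t,-1)+U_i(t,1)}2\Big),
\end{equation*}
and $\partial_xG_i\geq1$. This gives \eqref{contrg}. Let $h>2|\alpha_1-\alpha_2|$ and let $x$ realize $N(t)$. Since $(U_1-U_2)(t,\pm1)\leq N(t)$, we have
\begin{equation*}
G_1(t,x+h)-G_2(t,x)\geq h-2|\alpha_1-\alpha_2|>0.
\end{equation*}
Hence $G_1(t,x+h)>0$ or $G_2(t,x)<0$, which is the hypothesis of Proposition~\ref{prop:comp}. Letting $h\downarrow2|\alpha_1-\alpha_2|$ yields \eqref{contr}.

If the data and the parameters converge, then $U$ and $\gamma$ converge uniformly. So $u$ converges weakly, and (F2), applied away from the limit curve, makes the convergence strong. \qed

\subsection{Piecewise smooth solutions}\label{sec:pw}

For $0\leq z<b<1$, define
\begin{align*}
\sigma(z,b)&=\frac{A(b)-A(z)}{b-z},&D(z,b)&=\sigma(z,b)(c(b)-c(z))-q(b)+q(z),\\
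s(z,b)&=\frac{A(b)+A(z)}{b-z},&\Psi(z,b)&=s(z,b)(c(b)+c(z))-q(b)+q(z).
\end{align*}
Since $A$ is strictly concave and $A(b)>0$,
\begin{equation}\label{speeds}
a(z)>\sigma(z,b)>-s(z,b).
\end{equation}
Differentiation gives
\begin{gather}
\partial_zs=\frac{s+a(z)}{b-z}>0,\qquad\partial_z\Psi=(s+a(z))\Big(\frac{c(b)+c(z)}{b-z}+c'(z)\Big)>0,\label{dPsi}\\
\partial_zD=-(a(z)-\sigma)\Big(\frac{c(b)-c(z)}{b-z}-c'(z)\Big).\label{dD}
\end{gather}
Moreover $s$ and $\Psi$ tend to $+\infty$ as $z\uparrow b$.

In the region $k=\pm1$, an admissible shock has a density $z$ on the side facing $\gamma$, a density $b>z$ on the other side, and speed $\pm\sigma(z,b)$. It contributes $-D(z,b)$ per unit time to $\partial_tc(u)+\partial_x(kq(u))$.

On $\gamma$, we shall only use the following left and right traces $(u_-,u_+)$:
\begin{equation}\label{traces}
(0,0);\qquad(z,b)\mbox{ with }\dot\gamma=s(z,b);\qquad(b,z)\mbox{ with }\dot\gamma=-s(z,b).
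\end{equation}
All three satisfy the Rankine-Hugoniot relation $\dot\gamma(u_+-u_-)=A(u_+)+A(u_-)$. They also satisfy \eqref{ent}. This is trivial for the first, and the third is the mirror image of the second. For the second, the left-hand side of \eqref{ent} on $\gamma$ equals, per unit time, $-2A(\kappa)$ if $\kappa<z$, and $0$ if $\kappa\geq b$. If $z\leq\kappa<b$, it equals $(b-\kappa)(\sigma(\kappa,b)-s(z,b))$, and $\sigma(\kappa,b)\leq\sigma(z,b)\leq s(z,b)$.

To deal with \eqref{bal}, we set, for $u$ compactly supported in $x$,
\begin{equation*}
\mathcal B(t)=2\gamma(t)-\int_\R k(t,x)(c(u(t,x))-1)dx.
\end{equation*}
If $[x_-,x_+]$ contains $\gamma(t)$ and the support of $u(t)$, then
\begin{equation}\label{exits}
\int_{x_-}^{\gamma(t)}c(u)dx-\int_{\gamma(t)}^{x_+}c(u)dx=\mathcal B(t)-x_--x_+.
\end{equation}
For a piecewise $C^1$ solution of \eqref{scl}, let $D_L$ and $D_R$ be the sums of $D$ over the shocks to the left and to the right of $\gamma$. Integrating $\partial_tc(u)+\partial_x(kq(u))$ on each side of $\gamma$, we find
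\begin{equation}\label{dB}
\dot{\mathcal B}=\dot\gamma\,(c(u_-)+c(u_+))+q(u_-)-q(u_+)-(D_L-D_R).
\end{equation}
In the three cases of \eqref{traces}, the condition $\dot{\mathcal B}=0$ thus reads, respectively,
\begin{equation}\label{law}
2\dot\gamma=D_L-D_R;\qquad\Psi(z,b)=D_L-D_R;\qquad-\Psi(z,b)=D_L-D_R.
\end{equation}

\subsection{Branching}

We now solve the Riemann problem with states $b$ for $x<0$ and $\beta$ for $x>0$, when distant shocks contribute a constant $F$ to $D_L-D_R$. The solution will be $b$ for $x<y(t)$, $w(t,x)$ for $y(t)<x<\gamma(t)$, and $\beta$ for $x>\gamma(t)$.

\begin{proposition}[Branching]\label{prop:branch}
Let $0<z_*<\beta<b<1$ satisfy
\begin{equation}\label{gain}
|\partial_zD(z_*,b)|>\partial_z\Psi(z_*,\beta),
\end{equation}
and let $F=\Psi(z_*,\beta)-D(z_*,b)$. There is $\delta_0>0$ with the following property. For $t_0>0$ and $0\leq\delta\leq\delta_0$, there exist $y,\gamma\in C^1([0,t_0])$, with $y(0)=\gamma(0)=0$ and $y<\gamma$ for $t>0$, and a $C^1$ solution $w$ of $\partial_tw-\partial_xA(w)=0$ on $\{0<t\leq t_0,\ y(t)\leq x\leq\gamma(t)\}$, such that
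\begin{gather}
\dot y=-\sigma(w(t,y),b),\qquad\dot\gamma=s(w(t,\gamma),\beta),\label{free}\\
\Psi(w(t,\gamma),\beta)=F+D(w(t,y),b).\label{loop}
\end{gather}
Moreover $|w-z_*|\leq\delta$, ${\rm TV}(w(t))\leq C\delta$ and $\max_{[0,t_0]}\dot\gamma=s(z_*+\delta,\beta)$. In particular, different values of $\delta$ give different curves $\gamma$.
\end{proposition}

{\bf Proof:} The problem is invariant under dilations of $(t,x)$, so it is enough to treat one value of $t_0$. We label the characteristics by $r\in\,]-\infty,0]$. The characteristic $r$ will carry a value $z(r)$, leave $\gamma$ at a time $\tau(r)$, and reach $y$ at the time $\tau(r+1)$.
\medskip

{\bf Step 1. The values.} By \eqref{gain}, the relation $D(R(z),b)=\Psi(z,\beta)-F$ defines a $C^1$ map $R$ near $z_*$, with $R(z_*)=z_*$ and $|R'|\leq\lambda<1$. Fix a smooth function $\phi\geq0$ supported in $[-\frac34,-\frac14]$, with $\max\phi=1$. For small $\delta$, set
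\begin{equation*}
z(r)=z_*+\delta\phi(r)\quad(-1\leq r\leq0),\qquad z(r-1)=R(z(r))\quad(r\leq0).
\end{equation*}
Since $z=z_*$ near the integers, $z$ is $C^1$. Besides, $|z-z_*|\leq\delta$ and
\begin{equation}\label{decay}
|z(r)-z_*|+|z'(r)|\leq C\delta\lambda^{|r|}.
\end{equation}

{\bf Step 2. The times.} By \eqref{speeds}, the functions
\begin{equation*}
P(r)=s(z(r),\beta)+a(z(r)),\qquad Q(r)=a(z(r))-\sigma(z(r),b)
\end{equation*}
are positive. We look for an increasing $\tau\in C^1(]-\infty,1])$ with $\tau(-\infty)=0$ and
\begin{equation}\label{eqtau}
Q(r)\tau'(r+1)=P(r)\tau'(r)-(a\circ z)'(r)\big(\tau(r+1)-\tau(r)\big),\quad r\leq0.
\end{equation}
Let $\mu$ be the value of $P/Q$ at $z=z_*$. We have $\mu>1$, because
\begin{equation*}
s(z_*,\beta)>A(z_*)/(b-z_*)>-\sigma(z_*,b).
\end{equation*}
With $\tau'(r)=\mu^rg(r)$, Eq.~\eqref{eqtau} becomes $g(r+1)-g(r)=Eg(r)$, where
\begin{equation*}
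Eg(r)=\Big(\frac{P(r)}{\mu Q(r)}-1\Big)g(r)-\frac{(a\circ z)'(r)}{\mu Q(r)}\int_0^1\mu^\theta g(r+\theta)d\theta.
\end{equation*}
By \eqref{decay}, $|Eg(r)|\leq C\delta\lambda^{|r|}\|g\|_\infty$. For small $\delta$, the contraction principle therefore gives a bounded continuous solution of
\begin{equation*}
g(r)=1+\sum_{n\geq1}Eg(r-n),\quad r\leq1,
\end{equation*}
and $\|g-1\|_\infty\leq C\delta$. Then $\tau(r)=\int_{-\infty}^r\mu^\theta g(\theta)d\theta$ solves \eqref{eqtau} and $\tau'>0$. We take $t_0=\mu^{-1/8}/\log\mu$. If $\delta_0$ is small, then $\tau(-\frac14)<t_0<\tau(0)$ for all $\delta\leq\delta_0$.
\medskip

{\bf Step 3. The solution.} For $r\leq0$ and $\tau(r)\leq t\leq\tau(r+1)$, define
\begin{gather*}
\gamma(\tau(r))=\int_{-\infty}^rs(z(\theta),\beta)\tau'(\theta)d\theta,\\
X(t,r)=\gamma(\tau(r))-a(z(r))(t-\tau(r)),\qquad y(\tau(r+1))=X(\tau(r+1),r).
\end{gather*}
The derivative
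\begin{equation*}
\partial_rX=P(r)\tau'(r)-(a\circ z)'(r)(t-\tau(r))
\end{equation*}
is affine in $t$. It is positive at $t=\tau(r)$. At $t=\tau(r+1)$ it equals $Q(r)\tau'(r+1)>0$, by \eqref{eqtau}. Hence $\partial_rX>0$ throughout, and
\begin{equation*}
\dot y(\tau(r+1))=-a(z(r))+Q(r)=-\sigma(z(r),b).
\end{equation*}
For $t=\tau(\bar r)\leq t_0$, the map $X(t,\cdot)$ is an increasing diffeomorphism from $[\bar r-1,\bar r]$ onto $[y(t),\gamma(t)]$. The formula $w(t,X(t,r))=z(r)$ thus defines a $C^1$ solution. Its traces are $z(\bar r)$ on $\gamma$ and $z(\bar r-1)=R(z(\bar r))$ on $y$, which gives \eqref{free} and \eqref{loop}. By \eqref{decay}, $y$ and $\gamma$ are $C^1$ up to $t=0$ and the variation of $w(t)$ is at most $C\delta$. Finally, $z$ attains its maximum $z_*+\delta$ at some $r\leq-\frac14$, and $s(\cdot,\beta)$ is increasing. \qed

\subsection{Uniqueness after the branching time}

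For the second part of Theorem~\ref{th:ill}, we need to know that a branch, once entered, cannot be left.

\begin{proposition}[Weak-strong uniqueness]\label{prop:ws}
Let $c$ be convex, and let $0<z_0<\beta<1$ be such that
\begin{equation}\label{z0}
\Psi(z,\beta)+2q(\beta)\geq4\Lambda c(\beta),\quad|c'(\beta)-c'(z)|\leq1\quad\mbox{for all }z\in[z_0,\beta[.
\end{equation}
Let $(u,\gamma)$ and $(\hat u,\hat\gamma)$ be solutions with the same datum. Suppose that, near $(0,\hat\gamma(0))$, the curve $\hat\gamma$ is $C^1$, that $\hat u=\beta$ on its right, and that on its left $\hat u$ is $C^1$ up to the boundary with values in $[z_0,\beta[$. Then $u=\hat u$ on $[0,T]$ for some $T>0$.
\end{proposition}

{\bf Proof:} Let $x_0=\hat\gamma(0)=\gamma(0)$ and $I=[x_0-d,x_0+d]$. We take first $d$, then $T$, small. By \eqref{z0}, the variation of $c'(\hat u(t))$ on $I$ is then at most $\frac32$. By (F1) and the continuity of the two curves, $u=\hat u$ for $|x-x_0|\geq d/2$. Integrating \eqref{ent} over $I$ with $\kappa=\beta$ shows that $u\leq\beta$ on $I$.

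By \eqref{kin}, the distribution
\begin{equation}\label{diss}
-\partial_tc(u)-\partial_x(kq(u))=\int c''(\xi)\,m(\cdot,\cdot,d\xi)
\end{equation}
is a non-negative measure. Let $\mathcal E(t)$ be its mass on $]0,t]\times I$, and define $\hat{\mathcal E}(t)$ likewise. The fluxes at the ends of $I$ agree, so
\begin{equation}\label{EE}
\mathcal E(t)-\hat{\mathcal E}(t)=\int_I(c(\hat u)-c(u))(t,x)dx.
\end{equation}
On a turning curve with traces $(z,\beta)$, the mass of \eqref{diss} per unit time is $\Pi(z)=s(z,\beta)(c(\beta)-c(z))-q(\beta)-q(z)$, and
\begin{equation}\label{Pi}
2c(\beta)s(z,\beta)-\Pi(z)=\Psi(z,\beta)+2q(\beta).
\end{equation}
Hence, if $\hat z(t)$ denotes the left trace of $\hat u$ on $\hat\gamma$,
\begin{equation}\label{hat}
\frac d{dt}\big(2c(\beta)\hat\gamma-\hat{\mathcal E}\big)=\Psi(\hat z,\beta)+2q(\beta)\geq4\Lambda c(\beta).
\end{equation}

{\bf Step 1. The curve $\gamma$ outruns all waves.} Set $\tilde\gamma=\hat\gamma+(\mathcal E-\hat{\mathcal E})/(2c(\beta))$. This curve is continuous and starts at $x_0$, so it stays in $I$ for small $T$. By \eqref{hat}, $\tilde\gamma(t)-2\Lambda t$ is non-decreasing. From \eqref{EE} and \eqref{bal} for $\hat u$, we get, for $y\in I$,
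\begin{equation*}
B[\chi_{u(t)}](y)=2c(\beta)(y-\tilde\gamma(t))+2\int_y^{x_0+d}(c(\beta)-c(u))dx.
\end{equation*}
The integral is non-negative, so $\gamma\leq\tilde\gamma$. A backward cone of slope $\Lambda$ with vertex to the right of $\tilde\gamma$ stays to the right of $\tilde\gamma$, where $k=1$. By (F1), $u=\beta$ for $\tilde\gamma<x<x_0+d$. Thus $B[\chi_{u(t)}]$ vanishes at $\tilde\gamma(t)$, and $\gamma=\tilde\gamma$. In other words,
\begin{equation}\label{gE}
2c(\beta)\gamma-\mathcal E=2c(\beta)\hat\gamma-\hat{\mathcal E}.
\end{equation}

{\bf Step 2. The inequality $\gamma\geq\hat\gamma$.} Let $\bar t\in\,]0,T[$ be a point at which the monotone functions $\gamma$ and $\mathcal E$ are differentiable, and let $p=\dot\gamma(\bar t)\geq2\Lambda$. Since $s(0,\beta)\leq\Lambda$, there is a unique $z\in\,]0,\beta[$ with $s(z,\beta)=p$. Consider
\begin{equation*}
U^r(t,x)=r^{-1}\big(U(\bar t+rt,\gamma(\bar t)+rx)-U(\bar t,\gamma(\bar t))\big),\quad r\downarrow0.
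\end{equation*}
Let $V$ be a locally uniform limit of a subsequence. Then $V=\beta x-A(\beta)t$ for $x\geq pt$, and $V$ is a Lipschitz viscosity solution of $\partial_tV=A(\partial_xV)$ for $x<pt$. The function $zx+A(z)t$ solves the same equation and agrees with $V$ on the line $x=pt$.

In the variables $(\theta,x)$, $\theta=t-x/p$, the equation reads $V_\theta=A(V_x-V_\theta/p)$ for $\theta>0$. As $p>\Lambda$, it can be rewritten as $V_\theta=H(V_x)$ with $H$ Lipschitz continuous. Lipschitz viscosity solutions of the Cauchy problem for such an equation are unique \cite{Barles}. Hence $V=zx+A(z)t$ for $x<pt$.

By (F2), $\partial_xU^r$ converges in $L^1_{\rm loc}$ to the function with the two states $z$ and $\beta$. The rescaled measures \eqref{diss} therefore converge weakly to $\Pi(z)\delta_{x=pt}$, and lower semi-continuity of the mass on open sets gives $\dot{\mathcal E}(\bar t)\geq\Pi(z)$. By \eqref{Pi}, \eqref{gE} and \eqref{hat},
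\begin{equation*}
\Psi(z,\beta)+2q(\beta)\geq2c(\beta)p-\dot{\mathcal E}(\bar t)=\Psi(\hat z(\bar t),\beta)+2q(\beta).
\end{equation*}
By \eqref{dPsi}, $z\geq\hat z(\bar t)$ and $p\geq s(\hat z(\bar t),\beta)$, which is the speed of $\hat\gamma$. This holds for a.e. $\bar t$. Since $\gamma$ is non-decreasing and $\hat\gamma$ is $C^1$, it follows that $\gamma\geq\hat\gamma$.
\medskip

{\bf Step 3. Conclusion.} Let $h_0=\max_{[0,T]}(\gamma-\hat\gamma)$. Proposition~\ref{prop:comp} applies to $(u,\hat u)$ for all $h>h_0$, and to $(\hat u,u)$ for all $h>0$. Therefore $0\leq U-\hat U\leq h_0$. Moreover $U=\hat U$ at the ends of $I$, since the two solutions have the same mass. By \eqref{EE}, \eqref{gE}, the convexity of $c$ and an integration by parts,
\begin{equation*}
2c(\beta)(\gamma-\hat\gamma)=\int_I(c(\hat u)-c(u))dx\leq-\int_Ic'(\hat u)\,\partial_x(U-\hat U)dx\leq\tfrac32h_0.
\end{equation*}
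As $c(\beta)\geq1$, this forces $h_0=0$, and then $U=\hat U$. \qed

\subsection{Proof of Theorem~\ref{th:ill}}

We build a datum for which $\gamma$ first enters a dense crowd on its left. The collision of two distant shocks then reverses its motion, and produces the situation of Proposition~\ref{prop:branch}.
\medskip

{\bf Step 1. Choice of the states.} Let $\beta=\frac12$. Choose $z_0<\beta$ so close to $\beta$ that \eqref{z0} holds, and fix $z_*\in\,]z_0,\beta[$. By \eqref{dD}, $\partial_zD(z_*,b)\to-\infty$ as $b\to1$. Fix $b\in\,]\beta,1[$ satisfying \eqref{gain}, and set
\begin{equation*}
F_1=-\Psi(\beta,b),\qquad F_2=\Psi(z_*,\beta)-D(z_*,b).
\end{equation*}
Since $\sigma(z_*,b)\leq s(\beta,b)$, the difference
\begin{equation*}
F_2-F_1=s(z_*,\beta)(c(z_*)+c(\beta))+s(\beta,b)(c(\beta)+c(b))-\sigma(z_*,b)(c(b)-c(z_*))
\end{equation*}
is positive. The function $J(b')=D(0,b')-D(0,\beta)-D(\beta,b')$ tends to $0$ as $b'\downarrow\beta$. As $b'\to1$,
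\begin{equation*}
J(b')=(\sigma(0,b')-\sigma(\beta,b'))c(b')+O(1)\to+\infty.
\end{equation*}
So $J(b_2)=F_2-F_1$ for some $b_2\in\,]\beta,1[$. Next, $D(0,b')\to0$ as $b'\to0$, while $D(0,b')\geq-q(b')\to+\infty$ as $b'\to1$, because $a(1)<0$. We can thus choose $b_1,b_3\in\,]0,1[$ so that
\begin{equation}\label{F12}
\begin{split}
F_1&=D(0,b_1)+D(0,\beta)+D(\beta,b_2)-D(0,b_3),\\
F_2&=D(0,b_1)+D(0,b_2)-D(0,b_3).
\end{split}
\end{equation}

{\bf Step 2. The datum.} Call {\it ramp} a smooth non-decreasing transition from a level $z$ to a level $z'>z$ over an interval of length $1$. Under $\partial_tu+\partial_xA(u)=0$, a ramp becomes a single shock between $z$ and $z'$ in finite time. Indeed, its potential $U_0$ is convex, so Hopf's formula \cite{BE} gives
\begin{equation*}
U(t,x)=\max_{z\leq p\leq z'}\big(px-U_0^*(p)-tA(p)\big).
\end{equation*}
The Legendre transform $U_0^*$ is Lipschitz continuous on $[z,z']$, and $A$ exceeds its chord by at least a positive multiple of $\min(p-z,z'-p)$. For large $t$, the maximum is therefore attained at $p=z$ or $p=z'$, for all $x$. A smooth non-increasing profile, on the other hand, stays smooth, since its characteristics do not meet.

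A {\it right-going group} is a $C_c^\infty$ function which, read from left to right, consists of one or two ramps, each followed by a plateau, and of a final monotone descent to $0$. A {\it left-going group} is the mirror image of such a function. Our datum is made of four groups separated by vacuum. From left to right, they are:
\begin{itemize}
\item a left-going group $\mathcal G_1$ with levels $0,b_1$;
\item a left-going group $\mathcal G_2$ with levels $0,\beta,b_2$;
\item a left-going group $\mathcal G_0$ with levels $0,b$;
\item a right-going group $\mathcal G_3$ with levels $0,b_3$.
\end{itemize}
The point $\gamma(0)$ lies between $\mathcal G_0$ and $\mathcal G_3$. We fix the five ramps, and a time $t_1$ at which they have all become shocks. The lengths of the plateaus and gaps are chosen in the next step.
\medskip

{\bf Step 3. The evolution.} We construct solutions of \eqref{scl}, \eqref{ent} with $\mathcal B$ constant.

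At first the groups evolve separately, and $\gamma(t)$ is defined by $\mathcal B(t)=\mathcal B(0)$. By (F1), $\gamma$ is Lipschitz continuous, with a constant that depends only on the levels. We place $\gamma(0)$ at a fixed distance from $\mathcal G_0$, and $\mathcal G_3$ at least as far from $\gamma(0)$, so that $\gamma$ stays in the vacuum up to time $t_1$.

After $t_1$, and until the two shocks of $\mathcal G_2$ merge, the groups $\mathcal G_1,\mathcal G_2,\mathcal G_3$ contribute $F_1$ to $D_L-D_R$, by \eqref{F12}. So \eqref{law} and \eqref{dPsi} give
\begin{equation*}
2\dot\gamma=D(0,b)-\Psi(\beta,b)<D(0,b)-\Psi(0,b)=-2\sigma(0,b).
\end{equation*}
Hence $\gamma$ catches up with the shock of $\mathcal G_0$, at a time $t_1'$ which is bounded independently of the lengths still to be chosen. The two shocks of $\mathcal G_2$ approach each other, since $\sigma(0,\beta)>\sigma(\beta,b_2)$. We take the plateau between them so long that they merge at a time $t_2>t_1'$. We then take the other plateaus and gaps so long that no encounters other than those described here occur before $t_2+1$.

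For $t_1'<t<t_2$, let $\dot\gamma=-s(\beta,b)$, with traces $(b,\beta)$. The state $\beta$ is joined to the vacuum on its right by a centered rarefaction wave with speeds in $[a(\beta),a(0)]$. By \eqref{speeds}, this wave lies strictly to the right of $\gamma$. The shock of $\mathcal G_0$ has disappeared, so $D_L-D_R=F_1$, and \eqref{law} holds.

At time $t_2$, the density is $b$ on an interval to the left of $\gamma(t_2)$ and $\beta$ on an interval to its right. The contribution of $\mathcal G_1,\mathcal G_2,\mathcal G_3$ now becomes $F_2$. Near $\gamma(t_2)$, we continue with any of the solutions of Proposition~\ref{prop:branch}. We take $t_0<1$ so small that they meet no other wave, and $\delta_0$ so small that $z_0<w<\beta$. Then \eqref{loop} is exactly \eqref{law}.

By Section~\ref{sec:pw}, we have obtained pairwise distinct pairs $(u^\delta,\gamma^\delta)$ on $[0,T]$, $T=t_2+t_0$, which satisfy \eqref{scl} and \eqref{ent}. They coincide on $[0,t_2]$, have the stated regularity, and share the same constant value of $\mathcal B$.
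\medskip

{\bf Step 4. Conclusion.} Put the exits at $x_\pm=\mathcal B/2\pm L$, with $L$ so large that all supports and turning curves stay strictly between them up to time $T$. Then \eqref{exits} vanishes. After the change of variables $(t,x)\mapsto(t/L,(x-\mathcal B/2)/L)$, which leaves \eqref{scl} and \eqref{ent} invariant, condition \eqref{bal} holds. We keep the same names for the rescaled times. Each solution extends beyond $T$ by Theorem~\ref{th:cv}, whose proof does not use the present theorem. This proves {\it 1.}

Let $c$ be convex, and suppose that $S_t$ is a continuous selection. Proposition~\ref{prop:ws} applies to $u^\delta$ from every initial time in $]t_2,T[$. Since solutions are continuous in $L^1$, a solution which agrees with $u^\delta$ at such a time agrees with it up to time $T$. Thus
\begin{equation*}
S_tu^\delta(t_2+\theta)=u^\delta(t_2+\theta+t)\quad\mbox{for }\theta>0,\ t\geq0,\ \theta+t\leq t_0.
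\end{equation*}
Letting $\theta\to0$, we get $S_tu^\delta(t_2)=u^\delta(t_2+t)$ for $0\leq t<t_0$. The left-hand side does not depend on $\delta$, which contradicts {\it 1.} The data used here are bounded in $BV$ and bounded above by $\max u_0<1$. This proves {\it 2.} \qed

\section{Convergence of the BGK approximation}\label{sec:cv}

\begin{theorem}[Convergence, existence]\label{th:cv}
Let $u_0$ be a datum and let $(f^\eps,\gamma^\eps)$ be given by Proposition~\ref{prop:coupled}. There are a sequence $\eps\to0$ and a solution $(u,\gamma)$ with datum $u_0$ such that, for all $T$, $f^\eps\to\chi_u$ in $L^1(]0,T[\times\R^2)$ and $\gamma^\eps\to\gamma$ in $L^1(0,T)$. The curve $\gamma$ is continuous and
\begin{equation}\label{tv}
{\rm TV}_{[0,T]}(\gamma)\leq2\Lambda c(\bar u)T+\tfrac12\max_{[0,\bar u]}|c''|.
\end{equation}
If $c$ is affine, then $\gamma$ is Lipschitz continuous and the whole family converges.
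\end{theorem}

{\bf Proof:} {\bf Step 1. Weak limit.} By Proposition~\ref{prop:bgk} and \eqref{key}, the curves $\gamma^\eps$ satisfy \eqref{tv}. Along a subsequence, $\gamma^\eps\to\gamma$ everywhere by Helly's theorem, $f^\eps\rightharpoonup f$ in $L^\infty$ weak-star, and $m^\eps\rightharpoonup m$ as measures on $[0,+\infty[\times\R^2$. Then $k^\eps\to k=\sgn(x-\gamma(t))$ a.e., and we can pass to the limit in \eqref{kineps}. Hence, for $t$ outside a null set and for all $\varphi\in C_c^\infty(\R^2)$,
\begin{equation}\label{weak}
\int_{\R^2}(f(t)-\chi_{u_0})\varphi=\int_0^t\!\int_{\R^2}kaf\,\partial_x\varphi-\int_{[0,t]\times\R^2}\partial_\xi\varphi\,dm.
\end{equation}
The relation $B[f^\eps(t)](\gamma^\eps(t+\eps))=0$ is affine in $f^\eps$, and $\gamma^\eps(\cdot+\eps)\to\gamma$ in $L^1_{\rm loc}$. After integration against a test function of $t$, it passes to the limit too. Therefore
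\begin{equation}\label{balae}
\gamma(t)=\Gamma[f(t)]\quad\mbox{for a.e. }t.
\end{equation}

{\bf Step 2. Reduction.} Let $\bar t>0$ satisfy $m(\{\bar t\})=0$, and let $\bar x\neq\gamma(\bar t)$. Almost every point is of this kind. By \eqref{key},
\begin{equation*}
\limsup_{\eps\to0}\sup_{|t-\bar t|\leq h}|\gamma^\eps(t)-\gamma(\bar t)|\leq Ch+Cm([\bar t-2h,\bar t+h]),
\end{equation*}
and the right-hand side tends to $0$ with $h$. So, for small $\eps$, $k^\eps$ is a constant $\pm1$ on a fixed neighborhood $O$ of $(\bar t,\bar x)$.

For $\psi\in C^1([0,1])$, the fields $(\int\psi f^\eps d\xi,\pm\int\psi af^\eps d\xi)$ are bounded, and their divergences are bounded measures on $O$. By Murat's lemma these divergences are relatively compact in $H^{-1}_{\rm loc}(O)$. By the div-curl lemma, the determinant of two such fields then converges weakly to the determinant of their limits \cite{Tartar}. Let $g(t,x,\xi,\zeta)$ be a weak-star limit of $f^\eps(t,x,\xi)f^\eps(t,x,\zeta)$. The two functions $\psi$ being arbitrary, we obtain
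\begin{equation*}
(a(\xi)-a(\zeta))\big(g(\xi,\zeta)-f(\xi)f(\zeta)\big)=0\quad\mbox{a.e.}
\end{equation*}
Since $a$ is injective, $g(\xi,\zeta)=f(\xi)f(\zeta)$ a.e. Integration in $(\xi,\zeta)$ gives $(u^\eps)^2\rightharpoonup u^2$, where $u=\int fd\xi$. Thus $u^\eps\to u$ in $L^2_{\rm loc}$.

By \eqref{meps}, $\chi_{u^\eps}-f^\eps$ is the $\xi$-derivative of a measure of mass at most $\eps$. Hence $f=\chi_u$. As in \cite{BV}, the convergence of $f^\eps$ is then strong, because $|f^\eps-\chi_u|=f^\eps+\chi_u-2f^\eps\chi_u$.
\medskip

{\bf Step 3. Weak traces in time.} All limits in time are now taken outside a null set. By \eqref{weak}, $f$ has a weak-star left limit $f^-$ and right limit $f^+$ at each $\bar t\geq0$, with the convention $f^-=\chi_{u_0}$ if $\bar t=0$. They satisfy $0\leq f^\pm\leq\chi_{\bar u}$ and
\begin{equation}\label{jump}
f^+-f^-=\partial_\xi\bar m,
\end{equation}
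where $\bar m\geq0$ is the restriction of $m$ to $\{t=\bar t\}$.

We claim that $f^-$ is an equilibrium. Let $\bar t>0$. The curve $\gamma$ has bounded variation, hence a left limit $\gamma(\bar t-)$. If $\bar x\neq\gamma(\bar t-)$, then $k$ is constant on a rectangle $]\bar t-h,\bar t[\times]\bar x-h,\bar x+h[$. Choose a Lebesgue point $t'<\bar t$ of $t\mapsto u(t)\in L^1$, close to $\bar t$. By (F1), for $t'<t<\bar t$ and $x$ near $\bar x$, $u$ coincides with the solution of a homogeneous Cauchy problem, which is continuous in $L^1_{\rm loc}$. So $u(t)$ converges in $L^1(\R)$ to some $w$ as $t\uparrow\bar t$, and $f^-=\chi_w$.

Since $\bar m$ is supported in $\{0\leq\xi\leq\bar u\}$, \eqref{jump} gives $\int f^+d\xi=w$ and
\begin{equation*}
\bar m=\int_0^\xi(f^+-\chi_w)d\zeta\leq0.
\end{equation*}
Hence $\bar m=0$ and $f^+=\chi_w$. Weak convergence to an equilibrium is strong, as in Step 2. Thus $u$ has a representative in $C([0,+\infty[;L^1(\R))$, and $u(0)=u_0$.

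By \eqref{balae}, $\gamma$ agrees a.e. with the continuous function $\Gamma[\chi_{u(t)}]$, by which we replace it. Then $(u,\gamma)$ is a solution and \eqref{tv} holds. The assertions on affine costs follow from \eqref{key} and Theorem~\ref{th:affine}. \qed
\bigskip

{\bf Remark:} In \cite{BV}, the reduction to an equilibrium is deduced from the limit kinetic equation alone. We do not use that statement, because the equation does not suffice at a jump of $k$. Take $A(u)=u(1-u)$ and a fixed jump at $x=0$ from $k_L>0$ to $k_R>k_L$. Let $f=\chi_{1/4}$ for $x<0$, and $f=\frac{k_L}{k_R}\chi_{1/4}\1_{\{x<k_Ra(\xi)t\}}$ for $x>0$. This function solves $\partial_tf+\partial_x(kaf)=0$, is non-increasing in $\xi>0$ and starts from an equilibrium, yet it is not an equilibrium for $t>0$. This is why Step 2 uses the approximating sequence and the concavity of $A$.

\end{document}
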